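# Decomposition and stability of correspondence modules without chain conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang and Mio proved that a correspondence module over $\mathbb R$ is a direct sum of interval modules if it satisfies descending chain conditions. We replace these conditions by a pointwise criterion which, under a much weaker regularity hypothesis, is necessary and sufficient. The hypothesis is automatic for persistence modules and cannot be dropped in general. We also prove an isometry theorem for all decomposable correspondence modules, answering a question of Hang and Mio. As an application, the level set cohomology of every continuous function on a compact polyhedron is a direct sum of intervals, both as a correspondence module and as a sheaf.

## 1. Introduction

### Definitions

Fix a field $k$. A *correspondence module* (*c-module*) $V$ over a poset consists of vector spaces $V_t$ and linear relations $V_{st}\subseteq V_s\times V_t$ for $s\le t$. We write both $a\sim b$ and $b\sim a$ when $(a,b)\in V_{st}$. The relation $V_{tt}$ must be the diagonal, and for $r\le s\le t$, $a\in V_r$ and $c\in V_t$ we require

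$$a\sim c\iff a\sim b\sim c\ \text{ for some } b\in V_s.\tag{1}$$

Persistence modules are the c-modules whose relations are graphs of maps. For comparable $s,t$ put

$$K_t(s)=\{a\in V_t: a\sim 0\in V_s\},\qquad D_t(s)=\{a\in V_t: a\sim b\text{ for some }b\in V_s\}.$$

If $s$ lies between $r$ and $t$, then $K_t(s)\subseteq K_t(r)\subseteq D_t(r)\subseteq D_t(s)$. So over a totally ordered set $T$, each $V_t$ carries two chains of subspaces:

$$\mathcal L_t=\{K_t(s),D_t(s):s\le t\},\qquad \mathcal R_t=\{K_t(s),D_t(s):s\ge t\}.$$

Both contain $0$ and $V_t$. A basis of $V_t$ is *adapted* if every member of both chains is a *coordinate subspace*, that is, is spanned by a subset of the basis. The module is *virtually tame* if all these chains satisfy the descending chain condition (DCC).

A *bar* is a function $\beta:T\to\{0,1,\infty\}$ such that $J_\beta=\beta^{-1}(1)$ is a nonempty interval and $\beta$ is constant on each side of $J_\beta$. Its *type* is the pair of these two constants, with the value $1$ for an empty side. Put $\hat J_\beta=\{t:\beta(t)\neq\infty\}$.

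The *interval module* $I_\beta$ is $k$ on $J_\beta$ and $0$ elsewhere. Its relation between $s$ and $t$ is spanned by $(\beta(s),\beta(t))$ if $s,t\in\hat J_\beta$, and is zero otherwise. These are the interval modules of [HM], where $0$ is written as an angle bracket and $\infty$ as a square bracket. We call $V$ *decomposable* if it is a direct sum of interval modules. The multiset of their bars is the *barcode* $\mathcal B(V)$.

### Previous results

**Decomposition.** Hang and Mio proved that virtually tame c-modules over $\mathbb R$ are decomposable [HM, §5.3]. To my knowledge this is the best result for general c-modules. For persistence modules, the following are known.

- The DCC suffices over separable index sets [CB].
- Pointwise finite dimensionality suffices over any totally ordered set [BCB]. For pointwise finitely generated modules over a principal ideal domain, see [LH], where adapted bases also appear.
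- The DCC on kernels can be localised. Consequently, radicals of q-tame modules and lower semicontinuous q-tame modules over $\mathbb R$ decompose [CCdS, S].

**Stability.** Isometry theorems are known for q-tame persistence modules [CdSGO, L], for pointwise finite-dimensional block-decomposable modules [BoL, Bj], and for decomposable persistence sheaves [HM, §6]. Hang and Mio ask whether there is one for decomposable c-modules [HM, §8(a)].

**Level sets.** Continuous functions on compact polyhedra have stable level set diagrams, defined through measures and without a decomposition [CdSKM]. The known decompositions assume finite-dimensional (co)homology of level or interlevel sets [HM, CO, BBF], or constructibility [KS]; see the survey [BBS]. Limits of constructible sheaves with one-sided microsupport are treated in [GV].

### New results

For a c-module over $\mathbb R$, call $t$ *regular* if $K_t(t-\delta)\cap K_t(t+\delta)$ is independent of $\delta$ for small $\delta>0$. Every point of a virtually tame module is regular. So is every point of a persistence module, since there $K_t(t-\delta)=0$.

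**Theorem A.** *Let $V$ be a c-module over $\mathbb R$ with at most countably many irregular points. Then $V$ is decomposable if and only if every $V_t$ has an adapted basis.*

*In particular, an arbitrary persistence module over $\mathbb R$ is decomposable if and only if each $V_t$ has a basis in which all incoming images and all outgoing kernels are coordinate subspaces.*

No bound on dimensions is assumed, nor any compatibility between the bases. Example 7 shows that the regularity hypothesis cannot be omitted.

The next theorem makes the criterion explicit. Let $\bar{\mathcal L}_t$ and $\bar{\mathcal R}_t$ be the closures of the two chains under unions and intersections. They are again chains.

**Theorem B.** *Let $V$ be a c-module over any totally ordered set.*

(a) *Suppose every vector of $V_t$ lies in a subspace $L\cap R$, with $L\in\mathcal L_t$ and $R\in\mathcal R_t$, on which both chains induce chains with the DCC. Then $V_t$ has an adapted basis.*

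(b) *Suppose $\dim V_t$ is countable. Then $V_t$ has an adapted basis if and only if*

$$\bigcap_i(L+R_i)=L+\bigcap_iR_i\quad\text{and}\quad\bigcap_i(L_i+R)=\Big(\bigcap_iL_i\Big)+R\tag{2}$$

*for all $L,L_i\in\bar{\mathcal L}_t$ and $R,R_i\in\bar{\mathcal R}_t$.*

(c) *If $V$ is virtually tame, it is decomposable.*

For $\varepsilon>0$, let $P_\varepsilon$ consist of two copies of $\mathbb R$, labelled $V$ and $W$. Each copy has its usual order, and for different labels $c\ne c'$ we set $(s,c)\le(t,c')$ if $s+\varepsilon\le t$. An *$\varepsilon$-interleaving* is a c-module over $P_\varepsilon$ restricting to $V$ and $W$. This is the categorical notion of interleaving [BS], applied to linear relations. The infimum $d_I(V,W)$ of such $\varepsilon$ is therefore an extended pseudometric. For persistence modules, (1) forces all the relations to be maps, so $d_I$ is the usual interleaving distance.

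An *$\varepsilon$-matching* of barcodes is a partial bijection such that matched bars have the same type and endpoints differing by at most $\varepsilon$, while unmatched bars have length at most $2\varepsilon$. Equal infinite endpoints differ by $0$. Let $d_b$ be the infimum of such $\varepsilon$.

**Theorem C.** *For all decomposable c-modules over $\mathbb R$, of any dimension,*

$$d_I(V,W)=d_b(\mathcal B(V),\mathcal B(W)).$$

*Moreover, suppose $V$ is q-tame, meaning that $\dim D_s(t)/K_s(t)<\infty$ for all $s\ne t$. Then $V$ is at distance $0$ from a decomposable module. The equality thus extends to q-tame c-modules, whose barcodes are well defined up to distance $0$.*

Here $d_b$ is the ordinary bottleneck distance, taken type by type as in [CdSKM]. It differs from the distance used for persistence sheaves in [HM], which never leaves a bar of type $(0,0)$ unmatched.

Call a sheaf $F$ of vector spaces on $\mathbb R$ *q-tame* if $\Gamma(I',F)\to\Gamma(I,F)$ has finite rank for all compact intervals $I,I'$ with $I\subseteq\operatorname{int}I'$.

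**Theorem D.**

(a) *Every q-tame sheaf on $\mathbb R$ is a direct sum of sheaves $k_J$, each constant on an interval $J$ and zero elsewhere.*

(b) *Let $X$ be a locally compact polyhedron and $f:X\to\mathbb R$ a proper continuous function. Then $R^nf_*k_X$ is such a sum, and the level set c-module $V^f:t\mapsto\check H^n(f^{-1}(t);k)$ is decomposable. For two such functions,*

$$d_b(\mathcal B(V^f),\mathcal B(V^g))=d_I(V^f,V^g)\le\|f-g\|_\infty .$$

Even $f(x)=x\sin(1/x)$ on $[0,1]$ is outside the scope of the earlier level set decomposition theorems (Example 10).

## 2. Profiles and independent sections

In this section $T$ is any totally ordered set, and we fix an adapted basis $B_t$ of each $V_t$. The leading terms below are a concrete form of the functorial filtration quotients of [CB].

The *profile* of $a\in V_t$ is the function $p_a:T\to\{0,1,\infty\}$ given by

$$p_a(s)=\begin{cases}0&a\in K_t(s),\\ 1&a\in D_t(s)\setminus K_t(s),\\ \infty&a\notin D_t(s).\end{cases}$$

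For $a\neq0$ it is a bar whose interval contains $t$. We order profiles pointwise. Since $B_t$ is adapted, $p_a$ is the pointwise maximum of the profiles of the basis vectors occurring in $a$.

For $t\in J_\beta$ let $V_t^\beta=\{a\in V_t:p_a\le\beta\}$. The *leading term* $\ell_\beta(a)$ of $a\in V_t^\beta$ is the part of its expansion on basis vectors of profile exactly $\beta$.

**Lemma 1.** *Let $r,s,t\in J_\beta$.*

(i) *If $r\le s\le t$, $a\in V_r^\beta$, $c\in V_t^\beta$, and $a\sim b\sim c$ with $b\in V_s$, then $b\in V_s^\beta$.*

(ii) *Every $a\in V_t^\beta$ is related to some $a'\in V_s^\beta$.*

(iii) *If $a\in V_t^\beta$ and $a'\in V_s^\beta$ are related, then $\ell_\beta(a)=0$ if and only if $\ell_\beta(a')=0$.*

*Proof.* (i) By (1), $p_b\le p_a$ to the left of $r$, $p_b\le p_c$ to the right of $t$, and $p_b\le1$ on $[r,t]$.

(ii) By symmetry assume $s<t$. The vectors of $V_s$ related to $a$ form a coset $C$ of $K_s(t)$. Let $a'$ be the element of $C$ with no coordinates in $K_s(t)$. Then $a'$ lies in every coordinate subspace that meets $C$.

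Let $x<s$. If $a\in K_t(x)$, then $C$ meets $K_s(x)$ by (1), so $a'\in K_s(x)$. The same holds for $D$. Hence $p_{a'}\le p_a$ to the left of $s$. By (1), also $p_{a'}\le p_a$ to the right of $t$, and $p_{a'}\le 1$ on $[s,t]$.

(iii) Assume $s\ne t$ and $a=\sum c_ib_i$, where the $b_i$ are basis vectors with $p_{b_i}<\beta$. Choose $b_i'\in V_s$ related to $b_i$ with $p_{b_i'}\le p_{b_i}$. To do so, take $b_i'=0$ if $p_{b_i}(s)=0$, and use (ii) if $p_{b_i}(s)=1$. The vector $z=a'-\sum c_ib_i'$ lies in $V_s^\beta\cap K_s(t)$, so $p_z<\beta$. Thus $\ell_\beta(a')=0$. The converse is symmetric. ∎

A *$\beta$-section* is a family of pairwise related vectors $e(t)\in V_t$, $t\in\hat J_\beta$, that vanishes outside $J_\beta$. Equivalently, it is a family of pairwise related vectors $e(t)\in V_t^\beta$, $t\in J_\beta$, extended by zero.

Let $\mathcal E=\{e_\lambda\}$ be a family of sections with specified bars $\beta_\lambda$. Call it *independent* if, for each $\beta$, the leading terms at $t\in J_\beta$ of its $\beta$-sections are linearly independent. By Lemma 1(iii) this does not depend on $t$. Let $U_t(\mathcal E)$ be the span of the values of $\mathcal E$ at $t$.

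**Lemma 2.** *Let $\mathcal E$ be independent.*

(i) *Let $a=\sum c_\lambda e_\lambda(t)$ be a nonempty finite sum, with all $c_\lambda\ne0$ and $t\in J_{\beta_\lambda}$. Each bar that is maximal among these $\beta_\lambda$ is the profile of a basis vector occurring in $a$. In particular, $a\ne0$ and $p_a=\max\beta_\lambda$.*

(ii) *If $U_t(\mathcal E)=V_t$ for all $t$, then $V\cong\bigoplus_\lambda I_{\beta_\lambda}$.*

*Proof.* (i) Let $\beta$ be maximal. The terms with $\beta_\lambda\neq\beta$ involve no basis vector of profile $\beta$, and the leading terms of the others cannot cancel.

(ii) By (i), the vectors $e_\lambda(t)$ with $t\in J_{\beta_\lambda}$ form a basis of $V_t$. We must show that $V_{st}$ is spanned by the pairs $(e_\lambda(s),e_\lambda(t))$ with $s,t\in\hat J_{\beta_\lambda}$.

Let $(a,b)\in V_{st}$. Since $p_a(t)\le1$, every $e_\lambda$ occurring in $a$ is defined at $t$. Subtracting the corresponding pairs, we may assume $a=0$. Then $p_b(s)=0$, so every $e_\lambda$ occurring in $b$ is defined and zero at $s$. ∎

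Conversely, the standard bases of a direct sum of interval modules are adapted. This proves the "only if" part of Theorem A. In such a sum the multiplicity of $\beta$ is $\dim\big(V_t^\beta/\operatorname{span}\{a\in V_t:p_a<\beta\}\big)$ for any $t\in J_\beta$, so the barcode is unique.

## 3. Proof of Theorem A

Let $T=\mathbb R$ and fix adapted bases. Let $Q$ be a countable dense set containing all irregular points.

**Lemma 3.** *If $t\in J_\beta$, every $a\in V_t^\beta$ is the value of a $\beta$-section.*

*Proof.* Let $S\subseteq J_\beta$ consist of $t$, the points of $Q\cap J_\beta$, and those endpoints of $J_\beta$ that belong to it. Enumerate $S$ starting with $t$, and put $e(t)=a$. Define pairwise related vectors $e(s)\in V_s^\beta$ one at a time. If the new point lies between earlier points, interpolate between its two neighbours, using (1) and Lemma 1(i). Otherwise apply Lemma 1(ii) to its only neighbour.

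A point $x\in J_\beta\setminus S$ is regular and interior to $J_\beta$. For $r<x<u$ with $r,u\in S$, the set $\{c\in V_x:e(r)\sim c\sim e(u)\}$ is a coset of $K_x(r)\cap K_x(u)$. These cosets shrink as $r$ and $u$ approach $x$, and by regularity they stabilise. Choose $e(x)$ in all of them. It lies in $V_x^\beta$ by Lemma 1(i). Any two such points $x$ are separated by a point of $S$, so all values of $e$ are related. ∎

Without the DCC, a maximal independent family need not span. For example, the vectors $b_n-b_{n+1}$ do not span $\bigoplus_n kb_n$. We therefore build the family in countable steps, in the style of Kaplansky's theorem on projective modules [K].

Call $t$ *active* for $\beta$ if $t\in J_\beta$ and either $t\in Q$ or $t\notin\operatorname{int}\hat J_\beta$. Each bar has only countably many active points. Let $N_t$ be the span of those $b\in B_t$ for which $t$ is not active for $p_b$. Thus

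$$N_t=0\ \text{ for }t\in Q,\qquad N_t=\{a\in V_t:p_a\le1\text{ near }t\}\ \text{ for }t\notin Q.$$

If $t\in J_\beta$ is not active for $\beta$, then $V_t^\beta\subseteq N_t$. Call an independent family $\mathcal E$ *closed* if $U_t(\mathcal E)+N_t$ is a coordinate subspace for every $t$.

**Lemma 4.** *Let $\mathcal E_0$ be closed, and let $\mathcal E\supseteq\mathcal E_0$ be independent with $\mathcal E\setminus\mathcal E_0$ finite. Given $a\in V_t$, we can add finitely many sections to $\mathcal E$ to get an independent family $\mathcal E'$ with $a\in U_t(\mathcal E')+N_t$.*

*Proof.* Put $X=U_t(\mathcal E_0)+N_t$. Let $e_1,\dots,e_m$ be the members of $\mathcal E\setminus\mathcal E_0$ for whose bars $t$ is active. Choose a finite set $F\subseteq B_t\setminus X$ such that $Y=X\oplus\operatorname{span}F$ contains $a$ and all $e_i(t)$.

We claim that each $b\in B_t\cap X$ outside $N_t$ is a combination of leading terms of $p_b$-sections of $\mathcal E_0$. Write $b=n+u$, where $n\in N_t$ and $u$ is a combination of values of sections of $\mathcal E_0$ for whose bars $t$ is active. By Lemma 2(i), each maximal bar in this combination is the profile of a basis vector occurring in $u=b-n$. That basis vector is not in $N_t$, so it is $b$. Hence $p_b$ is the only maximal bar, and $b=\ell_{p_b}(u)$ has the claimed form.

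By the claim and the independence of $\mathcal E$, the leading terms of $e_1(t),\dots,e_m(t)$ are linearly independent modulo $X$. They lie in the coordinate subspace $Y$. Complete them to a basis of $Y/X$ using $|F|-m$ elements $b\in F$. Extend each such $b$ to a $p_b$-section by Lemma 3, and add these sections to $\mathcal E$. The resulting family $\mathcal E'$ is independent.

By Lemma 2(i), the values at $t$ of the members of $\mathcal E'$ for whose bars $t$ is active are linearly independent modulo $N_t$. Exactly $|F|$ of these members lie outside $\mathcal E_0$. Their values lie in $Y$ and are independent modulo $X$, so they span $Y/X$. ∎

**Lemma 5.** *There is a maximal closed family $\mathcal E_0$, and it satisfies $U_t(\mathcal E_0)+N_t=V_t$ for all $t$.*

*Proof.* The empty family is closed, and so is the union of a chain of closed families. Zorn's lemma gives $\mathcal E_0$.

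Let $a\in V_t$, and apply Lemma 4 to $a$. Whenever a section $e$ is added, record a *task* $(s,b)$ for each active point $s$ of its bar and each $b\in B_s$ occurring in $e(s)$. To fulfil the task, apply Lemma 4 to $b$. Each step adds finitely many sections, and hence countably many tasks. By dovetailing, one infinite sequence of steps fulfils all tasks.

The union $\mathcal E$ of the resulting families is independent. For each $s$, the space $U_s(\mathcal E)+N_s$ is spanned by $U_s(\mathcal E_0)+N_s$ and the basis vectors in the tasks at $s$. So $\mathcal E$ is closed, and $\mathcal E=\mathcal E_0$ by maximality. Thus $a\in U_t(\mathcal E_0)+N_t$. ∎

Write $U_t=U_t(\mathcal E_0)$. By Lemma 5, $U_q=V_q$ for $q\in Q$.

**Lemma 6.** *If $t\notin Q$, then $N_t\subseteq U_t$.*

*Proof.* Let $\zeta$ be the bar equal to $1$ at $t$ and $0$ elsewhere. Put $Z=V_t^\zeta=\bigcap_{s\ne t}K_t(s)$, which is contained in $N_t$. A vector of $Z\setminus U_t$ would give a $\zeta$-section that could be added to $\mathcal E_0$, keeping it independent and closed. Hence $Z\subseteq U_t$.

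We use the following reduction: *if $a\in V_t$, $q\in Q$ and $p_a(q)\le1$, there is $u\in U_t$ with $p_u\le p_a$ and $a-u\in K_t(q)$.* If $p_a(q)=0$, take $u=0$. Otherwise Lemma 1(ii) gives $a'\in V_q$ with $a'\sim a$ and $p_{a'}\le p_a$. Write $a'=\sum c_\lambda e_\lambda(q)$. By Lemma 2(i), the bars occurring satisfy $\beta_\lambda\le p_a$. So $u=\sum c_\lambda e_\lambda(t)$ is defined and $p_u\le p_a$. Both $a$ and $u$ are related to $a'$, so $a-u\in K_t(q)$.

Now let $a\in N_t$. Since $t$ is regular, there are $q<t<q'$ in $Q$ with $p_a(q),p_a(q')\le1$ and $K_t(q)\cap K_t(q')=Z$. Apply the reduction at $q$, and then apply it to the remainder at $q'$. Profiles do not increase in either step, so the final remainder lies in $K_t(q)\cap K_t(q')=Z\subseteq U_t$. ∎

Theorem A now follows from Lemmas 5, 6 and 2(ii). If $V$ is a persistence module, the relations of each summand are graphs of maps, so the summands are the usual interval persistence modules. ∎

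**Example 7 (regularity is needed).** Let $A\subseteq[0,1)$. Define $V_t$ to be the space of sequences $(a_n)_{n\ge0}$ in $k$ that are eventually constant if $t\in A$, and eventually zero if $t\in[0,1)\setminus A$. Put $V_t=0$ for other $t$.

For $s\ne t$, let $a\sim b$ mean that $a_n=b_n$ whenever $s$ and $t$ lie in a common dyadic interval $[j2^{-n},(j+1)2^{-n})\subseteq[0,1)$. These are finitely many conditions, and each $V_t$ with $t\in[0,1)$ contains all finitely supported sequences. This gives (1).

We have $D_t(s)=V_t$ for $s\ne t$. The space $K_t(s)$ consists of the sequences whose first $m$ entries vanish, where $m$ depends only on $s$ and $t$. An adapted basis is given by the tails $(0,\dots,0,1,1,\dots)$ for $t\in A$, and by the unit vectors for $t\in[0,1)\setminus A$. So the isomorphism type of $V_t$ with its subspaces does not depend on $A$. For $A=\emptyset$ the module is the direct sum of the dyadic intervals, with type $(0,0)$.

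Suppose $V$ is decomposable. The sections $e$ of a decomposition are defined on all of $\mathbb R$. No bar is a singleton, because $\bigcap_{s>t}K_t(s)=0$. So each bar contains a rational number. As the spaces $V_t$ have countable dimension, there are countably many bars. Each function $t\mapsto e(t)_n$ is constant on dyadic intervals of length $2^{-n}$. Hence

$$A=\bigcup_e\{t\in[0,1):e(t)_n\neq0\text{ for infinitely many }n\}$$

is a Borel set. For non-Borel $A$, the module is therefore not decomposable. Thus no criterion depending only on the individual filtered spaces $V_t$ can cover all c-modules.

## 4. Proof of Theorem B

In (a) and (b), write $E=V_t$ and drop the index $t$. For a nonzero member $L$ of $\bar{\mathcal L}$, let $L^-$ be the union of all strictly smaller members. Define $R^-$ in the same way.

**(a)** For nonzero $L\in\bar{\mathcal L}$ and $R\in\bar{\mathcal R}$, choose a complement $C_{L,R}$ of $(L^-\cap R)+(L\cap R^-)$ in $L\cap R$.

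Let $a=\sum c_i$ with $0\ne c_i\in C_{L_i,R_i}$, where the pairs are distinct and $(L_1,R_1)$ is lexicographically largest. Suppose $a\in L_1^-$. Then $c_1\in L_1^-+(L_1\cap R_1^-)$. Since $c_1\in R_1$, this gives $c_1\in (L_1^-\cap R_1)+(L_1\cap R_1^-)$, a contradiction.

So $a\ne0$, and every $L$ containing $a$ contains $L_1$ and hence all $c_i$. The same argument applies to $\bar{\mathcal R}$. Bases of the spaces $C_{L,R}$ thus combine to an adapted basis, provided these spaces span $E$.

Let $X$ be a subspace as in the hypothesis. The completed chains still satisfy the DCC on $X$, because the initial segments of a well-ordered set are well ordered. For $0\neq a\in X$, let $L(a)$ and $R(a)$ be the smallest members containing $a$. Then $L(a)\cap R(a)\subseteq X$. Modulo $C_{L(a),R(a)}$, the vector $a$ is a sum of two vectors of $X$, each of which is zero or has a strictly smaller pair $(L,R)$. By well-founded induction, $X\subseteq\sum C_{L,R}$.

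**(b)** Coordinate subspaces satisfy (2), so the condition is necessary. Assume (2), let $0\ne v\in E$, and consider

$$\Sigma=\{(L,R)\in\bar{\mathcal L}\times\bar{\mathcal R}:v\in L+R\}.$$

By (2) we can minimise first $R$ and then $L$. So every element of $\Sigma$ lies above a minimal one.

There are only finitely many minimal pairs. Otherwise, after possibly exchanging the chains, there are minimal pairs with $L_1\subsetneq L_2\subsetneq\cdots$ and $R_1\supsetneq R_2\supsetneq\cdots$. By (2), $v\in\bigcup L_m+\bigcap R_m$. Then $v\in L_m+R_{m+1}$ for some $m$, which contradicts minimality.

List the minimal pairs as $(L_i,R_i)$, with $0=L_0\subsetneq\dots\subsetneq L_n$ and $R_0\supsetneq\dots\supsetneq R_n=0$. Write $v=l_i+r_i$ with $l_i\in L_i$ and $r_i\in R_i$, and put

$$a_i=l_i-l_{i-1}=r_{i-1}-r_i\in L_i\cap R_{i-1}\qquad(1\le i\le n).$$

Then $v=\sum a_i$. The space $H_i=L_i^-+R_{i-1}^-$ contains $a_j$ for all $j\ne i$. It does not contain $v$, since no minimal pair has both $L\subsetneq L_i$ and $R\subsetneq R_{i-1}$. So there is a functional $\varphi_i$ that vanishes on $H_i$ and has $\varphi_i(a_i)=1$.

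The maps $x\mapsto\varphi_i(x)a_i$ are orthogonal projections. They preserve each member of either chain, since such a member contains $a_i$ or is contained in $H_i$. We obtain

$$E=ka_1\oplus\dots\oplus ka_n\oplus E',$$

and every member of either chain is the sum of its intersections with these summands. The chains induced on $E'$ are again closed under unions and intersections. They satisfy (2), as one sees by projecting onto $E'$.

Take a sequence spanning $E$. Repeat the construction, each time with the component of the next vector in the remaining summand. The vectors $a_i$ so obtained form an adapted basis.

**(c)** By (a), the results of Section 2 apply. We first show that every $a\in V_t^\beta$ extends to a $\beta$-section. By Zorn's lemma, there is a maximal family of pairwise related vectors $e(s)\in V_s^\beta$, indexed by a set $S\subseteq J_\beta$ containing $t$, with $e(t)=a$.

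Suppose $x\in J_\beta\setminus S$. For $s\in S$, the set $\{c\in V_x^\beta:c\sim e(s)\}$ is a coset of $K_x(s)\cap V_x^\beta$, by Lemma 1(ii). The cosets coming from one side of $x$ are nested, so by the DCC there is a smallest one. If $S$ has points on both sides, the two smallest cosets meet, by (1) and Lemma 1(i). So $e$ extends to $x$, a contradiction.

For each bar $\beta$, fix $t\in J_\beta$ and extend all vectors of $B_t$ of profile $\beta$ to $\beta$-sections. This gives an independent family. Let $b\in B_s$ have profile $\beta$. By Lemma 1(ii) and (iii), some combination $e$ of the chosen $\beta$-sections satisfies $\ell_\beta(b-e(s))=0$. Thus $b-e(s)$ involves only basis vectors of smaller profile. By the DCC, the profiles of vectors of $V_s$ are well founded. By induction the family spans $V_s$, and Lemma 2(ii) applies. ∎

## 5. Proof of Theorem C

We use two classical facts about possibly infinite bipartite graphs.

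- **M. Hall's theorem.** If every left vertex has finitely many neighbours, and any $m$ left vertices have at least $m$ neighbours, then some matching covers the left side.
- **The Mendelsohn–Dulmage theorem**, proved for infinite graphs by the Schröder–Bernstein argument. If one matching covers a set of left vertices and another covers a set of right vertices, then a single matching covers both sets.

**Lemma 8.** *Let $A_h,B_h$ ($h\in\mathbb Z$) be sets, and let $n\geq 0$ be an integer. Suppose that*

$$\sum_{h=j}^{j'}|A_h|\le\sum_{h=j-n}^{j'+n}|B_h|$$

*whenever $j\le j'$ and $A_j\ne\emptyset$. Then there is an injection $\bigsqcup A_h\to\bigsqcup B_h$ that changes the index by at most $n$.*

*Proof.* Split each infinite $B_{h'}$ into $2n+1$ parts of the same cardinality, one for each $h$ with $|h-h'|\le n$. If some $B_{h'}$ with $|h-h'|\le n$ is infinite, inject $A_h$ into its part of the largest such set.

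Each remaining element has finitely many possible images, none of which has been used. Take finitely many of these elements. Their windows $[h-n,h+n]$ merge into disjoint intervals $[j-n,j'+n]$ with $A_j\neq\emptyset$. The hypothesis, applied to each of these intervals, gives Hall's condition. ∎

### From interleavings to matchings

Let $M$ be an $\varepsilon$-interleaving of decomposable modules $V$ and $W$. We count "mixed bars", which start in $V$ and end in $W$. They play the role of the image barcode of Bauer and Lesnick [BaL], but are defined by dimensions alone.

Rescale $\mathbb R$ so that $\varepsilon$ becomes a positive integer $n$. Fix a type $(\sigma,\rho)$ and labels $c,c'\in\{V,W\}$. Let $i\in\mathbb Z$ if $\sigma\ne1$, and $i=-\infty$ if $\sigma=1$. Let $j\in\mathbb Z$ if $\rho\neq1$, and $j=\infty$ if $\rho=1$. Inequalities involving an infinite endpoint are considered true. For $p\in P_n$ with $(i,c)\le p\le(j,c')$, define subspaces of $M_p$ as follows.

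| value of $\sigma$ (left column) or $\rho$ (right column) | $L'_p\subseteq L_p$ | $R'_p\subseteq R_p$ |
|---|---|---|
| $0$ | $K_p(i,c)\subseteq K_p(i-1,c)$ | $K_p(j,c')\subseteq K_p(j+1,c')$ |
| $\infty$ | $D_p(i-1,c)\subseteq D_p(i,c)$ | $D_p(j+1,c')\subseteq D_p(j,c')$ |
| $1$ | $\bigcup_{q\le p}K_p(q)\subseteq\bigcap_{q\le p}D_p(q)$ | $\bigcup_{q\ge p}K_p(q)\subseteq\bigcap_{q\ge p}D_p(q)$ |

For two such points $p\le p'$, these subspaces have the following property.

$(*)$ *$L_{p'}$ is the set of vectors related to some vector of $L_p$, and $R_p$ is the set of vectors related to some vector of $R_{p'}$. The same holds for $L'$ and $R'$.*

This follows directly from (1), except that, when $\sigma=1$, we must show that each $b\in L_{p'}$ is related to a vector of $L_p$, and symmetrically when $\rho=1$. For this, use the decomposition of the copy containing $p'$. The vector $b$ is a finite combination of values of sections that are defined on the whole half-line to the left of $p'$. So for a point $o\le p$ of that copy, $b$ is related to a vector of $L_o$. Interpolating by (1) gives the required vector of $L_p$.

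**Lemma 9.** *The dimension of*

$$G_p=\frac{L_p\cap R_p}{(L'_p\cap R_p)+(L_p\cap R'_p)}$$

*does not depend on $p$.*

*Proof.* Any two admissible points have a common admissible lower or upper bound, so assume $p\le p'$. By $(*)$, each vector of either numerator is related to a vector of the other numerator. The same is true for the denominators.

Suppose that $a$ lies in the denominator at $p$, that $b$ lies in the numerator at $p'$, and that $a\sim b$. Choose $b'\sim a$ in the denominator at $p'$. Then $b-b'\sim0$, so $b-b'\in L'_{p'}\cap R_{p'}$ by $(*)$. Hence $b$ lies in the denominator. The converse is symmetric. So the relation induces an isomorphism $G_p\cong G_{p'}$. ∎

Call this cardinal $m_{cc'}(i,j)$, and set it equal to $0$ if $(i,c)\not\le(j,c')$. Let $\mathcal B_{cc'}$ be the multiset of pairs $(i,j)$ with these multiplicities. Computing in a decomposition shows that $m_{VV}(i,j)$ is the number of bars of $V$ of type $(\sigma,\rho)$ with $J_\beta\cap\mathbb Z=[i,j]\cap\mathbb Z$. The same holds for $W$.

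Assume $\rho\ne1$. Let $c'\ne c''$, $j\le j'$ and $(i,c)\le(j-n,c'')$. We claim the following analogue of the box inequalities of [CdSGO]:

$$\sum_{h=j}^{j'}m_{cc'}(i,h)\le\sum_{h=j-n}^{j'+n}m_{cc''}(i,h).\tag{3}$$

Compute all terms at $p=(j-n,c'')$. For $q\ge p$, put $\theta(q)=L'_p+(L_p\cap K_p(q))$ if $\rho=0$, and $\theta(q)=L'_p+(L_p\cap D_p(q))$ if $\rho=\infty$. In either case $\theta$ is monotone in $q$. By the modular law, $m_{cc'}(i,h)$ is the dimension of the quotient between $\theta(h,c')$ and $\theta(h+1,c')$.

So the left side of (3) is the dimension of the quotient between $\theta(j,c')$ and $\theta(j'+1,c')$. The right side is that between $\theta(j-n,c'')$ and $\theta(j'+n+1,c'')$. Inequality (3) follows because

$$(j-n,c'')\le(j,c')\le(j'+1,c')\le(j'+n+1,c'').$$

Call a pair $(i,j)$ *long* if $j-i\ge2n$. For each fixed $i$, inequality (3) and Lemma 8 give two injections, each preserving $i$ and moving $j$ by at most $n$:

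- from the long elements of $\mathcal B_{VV}$ to $\mathcal B_{VW}$, taking $(c,c',c'')=(V,V,W)$;
- from $\mathcal B_{VW}$ to $\mathcal B_{VV}$, taking $(c,c',c'')=(V,W,V)$.

By the Mendelsohn–Dulmage theorem, there is an injection $\mathcal B_{VW}\to\mathcal B_{VV}$ that preserves $i$, moves $j$ by at most $n$, and has every long element in its image. This is also true if $\rho=1$, since then $\mathcal B_{VW}=\mathcal B_{VV}$ by definition.

Reversing the order and exchanging $V$ with $W$ gives an injection $\mathcal B_{VW}\to\mathcal B_{WW}$ that preserves $j$, moves $i$ by at most $n$, and has every long element in its image.

Match the two images of each element of $\mathcal B_{VW}$, and do this for every type. The real endpoints of matched bars differ by at most $n+1$. An unmatched bar either misses $\mathbb Z$ or is not long, so its length is at most $2n+1$. Undoing the rescaling gives an $\varepsilon(1+1/n)$-matching. As $n$ is arbitrary, $d_b\le d_I$.

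### From matchings to interleavings

Suppose we have an $\varepsilon'$-matching, and let $\varepsilon>\varepsilon'$.

Consider a matched pair of bars of type $(\sigma,\rho)$, each in its own copy of $\mathbb R$. Let $P^-$ and $P^+$ be the sets of points of $P_\varepsilon$ lying to the left and to the right of the bar in their own copy. For an unmatched bar, define $P^\pm$ in the same way on its own copy, and divide the other copy between $P^-$ and $P^+$ at the midpoint of the bar. In both cases $P^-$ is a down-set and $P^+$ is an up-set, because $\varepsilon>\varepsilon'$.

Let $\mu$ equal $\sigma$ on $P^-$, $\rho$ on $P^+$, and $1$ elsewhere. On any chain in $P_\varepsilon$, either $\mu$ is a bar or it never takes the value $1$. So the formula defining $I_\beta$, applied to $\mu$, gives a c-module over $P_\varepsilon$. The direct sum of these modules is an $\varepsilon$-interleaving of $V$ and $W$. Hence $d_I\le d_b$.

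### The q-tame case

Let $V$ be q-tame, and let $V^\delta$ be its pullback along $t\mapsto\delta\lfloor t/\delta\rfloor$. Apart from $0$ and the whole space, each member of a chain of $V^\delta$ lies between the spaces $K$ and $D$ of an adjacent grid point. By q-tameness these chains are finite, so $V^\delta$ is decomposable.

The map $P_\delta\to\mathbb R$ that is the identity on one copy and $t\mapsto\delta\lfloor t/\delta\rfloor$ on the other is monotone. Pulling $V$ back along it shows that $d_I(V,V^\delta)\le\delta$.

Let $\mathcal B_m$ be the barcode of $V^{2^{-m}}$. By the first part, there are $2^{1-m}$-matchings between $\mathcal B_m$ and $\mathcal B_{m+1}$. They link the bars into sequences. Along each infinite sequence the type is constant and the endpoints converge. Let $\mathcal B$ contain one bar with that type and those limiting endpoints for each maximal infinite sequence whose two limits are distinct.

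Summing the errors gives a $2^{2-m}$-matching between $\mathcal B_m$ and $\mathcal B$. So $V$ is at distance $0$ from $\bigoplus_{\beta\in\mathcal B}I_\beta$. The remaining assertions follow from the triangle inequality. ∎

## 6. Proof of Theorem D

**(a)** Regard $\Gamma(I,F)$ as the space of continuous sections of the étalé space over $I$. Put $V_t=F_t$, and let $V_{st}$ be the image of $\Gamma([s,t],F)$ in $F_s\times F_t$. Sections over adjacent compact intervals glue if they agree at the common point, so $V$ is a c-module.

For $s<t<u$, the space $D_t(s)\cap D_t(u)$ is the image of $\Gamma([s,u],F)\to F_t$. It is therefore finite-dimensional. These spaces exhaust $F_t$, so Theorem B(a) gives adapted bases. They contain $K_t(s)\cap K_t(u)$, so every point is regular. By Theorem A, $V$ is decomposed by sections $e_\lambda$ with bars $\beta_\lambda$.

We show that each $e=e_\lambda$ is a section of the sheaf. Its domain $\hat J$ is open. Indeed, the germ $e(t)$ at a point $t\in J$ extends to a neighbourhood, so its profile $\beta_\lambda$ is at most $1$ near $t$. Points of $\hat J\setminus J$ are interior for any bar.

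Let $[s,u]\subseteq\hat J$. A continuous section over $[s,u]$ that vanishes at both ends extends by zero to $\mathbb R$. By q-tameness, such sections form a finite-dimensional space. For a finite set $S\subseteq[s,u]$ containing $s$ and $u$, the continuous sections that agree with $e$ on $S$ thus form a finite-dimensional affine space. It is nonempty by gluing. These affine spaces shrink as $S$ grows, so one of minimal dimension is contained in all the others. Hence $e$ is continuous on $[s,u]$, and so on $\hat J$.

The support of $e$ is $J$, which is therefore closed in $\hat J$. The morphism $k_{\hat J}\to F$ defined by $e$ vanishes on $k_{\hat J\setminus J}$, so it factors through $k_J$. The sum of these morphisms, $\bigoplus_\lambda k_{J_{\beta_\lambda}}\to F$, is an isomorphism on every stalk.

**(b)** Write $H^n$ for Čech cohomology with coefficients in $k$. We use two standard facts. First, the Mayer–Vietoris sequence is exact for a compact Hausdorff space covered by two closed sets. Second, by proper base change, $F=R^nf_*k_X$ has stalks $H^n(f^{-1}(t))$. The relation $V^f_{st}$ is defined as the image of $H^n(f^{-1}[s,t])$ in $V^f_s\times V^f_t$.

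For a compact interval $I$, the map $H^n(f^{-1}I)\to\Gamma(I,F)$ is onto. To see this, subdivide $I$ so that a given section is represented by a cohomology class over each piece. Adjacent classes agree on the common level set, so they glue by Mayer–Vietoris. It follows that $V^f$ is the c-module attached to $F$ in (a).

If $I\subseteq\operatorname{int}I'$, then $f^{-1}I'$ is a neighbourhood of the compact set $f^{-1}I$. Some compact polyhedron lies between the two. So $H^n(f^{-1}I')\to H^n(f^{-1}I)$ has finite rank. By the surjectivity just proved, $F$ is q-tame. Part (a) and its proof give both decompositions.

Finally, let $\|f-g\|_\infty\le\varepsilon$. For $p\in P_\varepsilon$ with coordinate $t$, put $h_p=f-t$ on the first copy and $h_p=g-t$ on the second. Then $p\le q$ implies $h_p\ge h_q$. The sets $X_{pq}=\{h_q\le0\le h_p\}$ are compact, and for $p\le q\le r$ they satisfy

$$X_{pq}\cup X_{qr}=X_{pr},\qquad X_{pq}\cap X_{qr}=X_{qq}.$$

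Put $M_p=H^n(X_{pp})$, and let $M_{pq}$ be the image of $H^n(X_{pq})$ in $M_p\times M_q$. By Mayer–Vietoris, $M$ satisfies (1). So $M$ is an $\varepsilon$-interleaving of $V^f$ and $V^g$, and Theorem C completes the proof. ∎

**Example 10.** Let $f(x)=x\sin(1/x)$ on $[0,1]$, with $f(0)=0$, and let $n=0$. Consider a positive arch of the graph, of height $h$. The indicator function of its two endpoints is an element of $V^f_0$. For $u>0$, it lies in $K_0(u)$ exactly when $u>h$. The heights of the arches tend to $0$, so $V^f$ is not virtually tame. Also, $f^{-1}(0)$ and $f^{-1}(0,\infty)$ have infinitely many components, so the finiteness and constructibility hypotheses of [CO, BBF, KS] fail. Nevertheless, $V^f$ and $f_*k_X$ decompose by Theorem D.
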